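\documentclass[10pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Id}{Id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{A short construction of non-conservative solutions\\
of the Euler-$\alpha$ equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beekie and Novack proved that, for some $\beta>1$, weak solutions of the
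Euler-$\alpha$ equations in $C^0_tH^\beta_x$ are not unique and need not conserve
the Hamiltonian. We give a short, self-contained proof which is the same in every
dimension $n\geq2$. The building blocks are shear waves with a transported scalar
phase. Waves that are present at the same time have equal thickness but different
spacing, so that H\"older's inequality alone controls their interactions.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix $\alpha>0$, $T>0$ and $n\geq2$. The Euler-$\alpha$ equations for a velocity $u$
and a pressure $p$ on $\T^n\times[0,T]$ are
\begin{equation}\label{eq:ea}
\partial_t(u-\alpha^2\Delta u)+u\cdot\nabla(u-\alpha^2\Delta u)
+(u-\alpha^2\Delta u)^j\nabla u^j+\nabla p=0\,,\qquad \Div u=0\,.
\end{equation}
We take $\T^n=\R^n/\Z^n$, since a change of period amounts to a change of $\alpha$.
Holm, Marsden and Ratiu \cite{HMR} introduced \eqref{eq:ea} as a model for the mean
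motion of an ideal fluid. For its geometry and its local theory, see
\cite{Shkoller,MRS}.

\subsection{The Hamiltonian}

Smooth solutions of \eqref{eq:ea} conserve
\[
\mathcal H_\alpha(t)=\int_{\T^n}|u|^2+\alpha^2|\nabla u|^2\,dx\,.
\]
In two and three dimensions, so do weak solutions in $L^3_tB^s_{3,\infty}$ with
$s>1$ \cite[Lemma 1.5]{BN}; see also \cite{BT}. Beekie and Novack showed that
conservation can fail for solutions that are slightly more regular than
$\mathcal H_\alpha$ requires. The purpose of this paper is to give a simpler proof
of their theorem.

\begin{theorem}[{\cite[Theorem 1.1]{BN}}]\label{thm:main}
For every $n\geq2$ there are an exponent $\beta>1$ and a weak solution
$u\in C^0([0,T];H^\beta(\T^n))$ of \eqref{eq:ea} for which $\mathcal H_\alpha$ is not
constant.
\end{theorem}

\subsection{Definition of weak solution}

For smooth divergence-free $u$, the left side of the first equation in
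\eqref{eq:ea} differs by a gradient from
\[
E(u)^l:=\partial_t(u-\alpha^2\Delta u)^l
+\partial_k\big(u^k(u-\alpha^2\Delta u)^l-\alpha^2\partial_ku^j\partial_lu^j\big)\,.
\]
If $\varphi\in C_c^\infty(\T^n\times(0,T);\R^n)$, integration by parts turns
$-\iint E(u)\cdot\varphi$ into
\[
\mathcal W(u,\varphi):=\iint \partial_t\varphi\cdot u
+\alpha^2\nabla\partial_t\varphi:\nabla u
+\partial_k\varphi^l\big(u^ku^l-\alpha^2\partial_ku^j\partial_lu^j\big)
+\alpha^2\partial_j(u^k\partial_k\varphi^l)\,\partial_ju^l\,dx\,dt\,.
\]
This expression is defined, and continuous in $u$, on $C^0_tH^1_x$. We use the same
notion of solution as \cite[Definition 1.2 and Remark 1.3]{BN}.

\begin{definition}
A \emph{weak solution} of \eqref{eq:ea} is a field $u\in C^0([0,T];H^1)$,
divergence-free and of zero mean at each time, such that $\mathcal W(u,\varphi)=0$
for all divergence-free $\varphi\in C_c^\infty(\T^n\times(0,T);\R^n)$.
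\end{definition}

\subsection{Results and main ideas}

As in \cite{BN}, the main theorem follows from a gluing statement. The one below
contains \cite[Theorem 1.7]{BN}, which concerns $n=2,3$ and solutions with
different Hamiltonians.

\begin{theorem}\label{thm:glue}
For every $n\geq2$ there is $\beta=\beta(n)>1$ with the following property. If
$u^{(1)}$ and $u^{(2)}$ are smooth zero-mean solutions of \eqref{eq:ea} on $[0,T]$,
then some weak solution $u\in C^0([0,T];H^\beta)$ equals $u^{(1)}$ on $[0,T/3]$ and
$u^{(2)}$ on $[2T/3,T]$.
\end{theorem}

To deduce Theorem~\ref{thm:main}, take $u^{(1)}=0$ and the stationary solution
$u^{(2)}=\sin(2\pi x_2)e_1$. The same choice gives non-uniqueness for zero initial
data.

The proof in \cite{BN} uses intermittent Mikado flows \cite{DS,MS} composed with
Lagrangian flow maps. It rests on a geometric analysis of the intersections of
deformed pipes, an iterated inverse divergence operator adapted from \cite{BMNV},
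and the decoupling lemma of \cite{BV}. We know of no other proof. Our argument is
also a convex integration scheme, but three choices allow it to do without these
tools.

First, we write the equation with $1-\alpha^2\Delta$ \emph{outside} the material
derivative, a form used in the well-posedness theory \cite[Section 3]{MRS}. After
the addition of a gradient, the rest of the nonlinearity is the divergence of a
symmetric quadratic function of $\nabla u$. The leading transport and Nash errors
are then divergences of explicit symmetric tensors, and no operator has to be
inverted to estimate them.

Second, we use shear waves instead of pipes. The stress of such a wave is, up to a
multiple of the identity, a difference of two rank-one matrices. These differences
span the traceless symmetric matrices and come with both signs. Each wave depends on
a single phase, so one integration by parts handles both the oscillation error and
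the $L^2$ estimate.

Third, we give each wave its own degree of concentration. The gradient of a wave of
\emph{rank} $m$ has size $\mu^m$ on a set of measure $\mu^{-2m}$, where $\mu$ is
large, and all waves have the same thickness. If $m<m'$, the product of two such
gradients is bounded in $L^1$ by
\[
\|\text{first}\|_{L^\infty}\|\text{second}\|_{L^1}\approx\mu^{m}\mu^{-m'}\leq\mu^{-1}\,,
\]
however the supports meet. This replaces the whole analysis of intersections. We do
not know an earlier use of this device, although it is in the spirit of Nash's
separation of frequencies \cite{Nash}.

The remaining ingredients are borrowed. Iteration on a mollified Reynolds stress
goes back to De Lellis and Sz\'ekelyhidi \cite{DLS}, and phases transported over
short time intervals to Isett \cite{Isett} and to \cite{BDIS}. Smallness in $L^1$
through concentration comes from \cite{BV,MS}, intermittent shear flows from
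\cite{BBV}, and the gluing formulation from \cite{BCV}. The combination of
intermittency with transport for \eqref{eq:ea}, and the overall plan of the proof,
are due to \cite{BN}. No result of these papers is used below.

As in \cite{BN}, the exponent $\beta$ is very close to $1$. The scheme of \cite{BN}
was designed with a view to the Onsager-type conjecture stated there. Ours is
designed for brevity and makes no progress on that conjecture.

\section{Convex Integration Scheme}\label{sec:scheme}

We use the conventions $(\nabla u)_{lk}=\partial_ku^l$,
$(\Div S)^l=\partial_kS_{lk}$ and $(\zeta\otimes\eta)_{lk}=\zeta^l\eta^k$. The norms
of $L^p$ and $H^s$ are taken in space, followed by a supremum in time. The norm of
$C^k$ includes derivatives in both space and time. We write $\PP$ for the
$L^2$-orthogonal projection onto divergence-free fields of zero mean. Constants in
$\lesssim$ may depend on $n,\alpha,T,u^{(1)},u^{(2)}$ and on the number of
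derivatives being estimated, and on nothing else.

For a matrix $A$ with Frobenius norm $|A|$, define the symmetric matrix
\[
Q(A):=AA^T-A^TA+A^2+(A^T)^2+|A|^2\Id\,,
\]
and set
\begin{equation}\label{eq:N}
\NN(u):=\PP\Big[(1-\alpha^2\Delta)(\partial_tu+u\cdot\nabla u)
+\alpha^2\Div Q(\nabla u)\Big]\,.
\end{equation}

\begin{lemma}[Form of the equation]\label{lem:form}
If $u$ is smooth and divergence-free, then $\PP E(u)=\NN(u)$.
\end{lemma}

\begin{proof}
Let $A=\nabla u$. Since $\Div u=0$,
\begin{align*}
\Delta(u\cdot\nabla u^l)-u\cdot\nabla\Delta u^l
&=2\partial_ju^k\partial_j\partial_ku^l+\Delta u^k\partial_ku^l\\
&=\partial_k(\partial_ju^l\partial_ju^k)+\partial_j(\partial_ku^l\partial_ju^k)
=\big(\Div(AA^T+A^2)\big)^l\,.
\end{align*}
Hence
$E(u)=(1-\alpha^2\Delta)(\partial_tu+u\cdot\nabla u)+\alpha^2\Div(AA^T+A^2-A^TA)$.
The other two terms of $Q$ contribute the gradients
$\Div\big((A^T)^2\big)=\frac12\nabla\operatorname{tr}(A^2)$ and
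$\Div(|A|^2\Id)=\nabla|A|^2$.
\end{proof}

For any vector field $f$ we have
$\Div(\nabla f+\nabla f^T)=\Delta f+\nabla\Div f$, and so
\begin{equation}\label{eq:lap}
\PP\Delta f=\PP\Div(\nabla f+\nabla f^T)\,.
\end{equation}
Given a vector field $F$, put $\mathcal RF:=\nabla h+\nabla h^T$ with
$h=\Delta^{-1}\PP F$. This tensor is symmetric, and by the same identity and
Plancherel's theorem,
\begin{equation}\label{eq:antidiv}
\Div\mathcal RF=\PP F\,,\qquad
\norm{\mathcal RF}_{L^1}\leq\norm{\mathcal RF}_{L^2}\lesssim\norm{F}_{H^{-1}}\,.
\end{equation}

Fix a smooth function $\sigma(t)$ equal to $1$ for $t\leq2T/5$ and to $0$ for
$t\geq3T/5$, and let $u_0:=\sigma u^{(1)}+(1-\sigma)u^{(2)}$. A \emph{subsolution
localized in} a closed interval $I$ is a smooth pair $(u,R)$ on $\T^n\times[0,T]$,
with $u=\PP u$ and $R$ symmetric, such that
\[
\NN(u)=\PP\Div R\,,\qquad (u,R)=(u_0,0)\quad\text{for }t\notin I\,.
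\]
We write $I_s:=I+[-s,s]$. One step of the iteration is the following.

\begin{proposition}\label{prop:step}
There is an integer $b=b(n)\geq2$ such that the following holds for all integers
$\Lambda$ above a threshold depending only on $n,\alpha,T,u^{(1)},u^{(2)}$. Let
$(u,R)$ be a subsolution localized in $I\subset[T/3,2T/3]$, with
\begin{equation}\label{eq:hyp}
\norm{u}_{C^4}\leq\Lambda\,,\qquad\norm{R}_{L^1}\leq\Lambda\,.
\end{equation}
Then there is a subsolution $(u',R')$ localized in $I_{1/\Lambda}$, with
\begin{equation}\label{eq:concl}
\norm{u'}_{C^4}\leq\Lambda^b\,,\qquad\norm{R'}_{L^1}\leq\Lambda^{-1}\,,\qquad
\norm{u'-u}_{H^1}^2\lesssim\norm{R}_{L^1}+\Lambda^{-1}\,.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:glue}, given Proposition~\ref{prop:step}]
By Lemma~\ref{lem:form}, $\NN(u_0)=0$ for $t\notin[2T/5,3T/5]$. Thus $u_0$ and
$R_0:=\mathcal R\NN(u_0)$ form a subsolution localized in this interval. Let
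$\Lambda_q:=\Lambda_0^{b^q}$. We choose the integer $\Lambda_0$ above the threshold,
and so large that $(u_0,R_0)$ satisfies \eqref{eq:hyp} with $\Lambda=\Lambda_0$ and
that $\sum_q\Lambda_q^{-1}<T/15$.

Applying the proposition with $\Lambda=\Lambda_0,\Lambda_1,\dots$ gives subsolutions
$(u_q,R_q)$, all localized in one closed subinterval of $(T/3,2T/3)$, with
$\norm{u_q}_{C^4}\leq\Lambda_q$ and $\norm{R_{q+1}}_{L^1}\leq\Lambda_q^{-1}$. For
$q\geq1$,
\[
\norm{u_{q+1}-u_q}_{H^1}\lesssim\Lambda_{q-1}^{-1/2}\,,\qquad
\norm{u_{q+1}-u_q}_{H^2}\lesssim\Lambda_{q+1}=\Lambda_{q-1}^{b^2}\,.
\]
By interpolation,
$\norm{u_{q+1}-u_q}_{H^{1+s}}\lesssim\Lambda_{q-1}^{sb^2-(1-s)/2}$, which is summable
if $0<s<(1+2b^2)^{-1}$. Fix such an $s$ and let $\beta=1+s$. Then $u_q$ converges in
$C^0_tH^\beta_x$ to a divergence-free, zero-mean field $u$ which equals $u_0$ on
$[0,T/3]\cup[2T/3,T]$. Finally, $E(u_q)$ has zero mean, so for each divergence-free
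test field $\varphi$, Lemma~\ref{lem:form} gives
\[
\mathcal W(u,\varphi)=\lim_{q\to\infty}\mathcal W(u_q,\varphi)
=\lim_{q\to\infty}\iint R_q:\nabla\varphi\,dx\,dt=0\,.\qedhere
\]
\end{proof}

It remains to prove Proposition~\ref{prop:step}. From now on, $(u,R)$, $I$ and
$\Lambda$ are as in its statement.

Fixed powers of $\Lambda$ will be harmless. We write
\[
X\preceq Y\qquad\text{if}\qquad X\lesssim\Lambda^CY\,,
\]
where $C$ depends only on $n$ and on the number of derivatives being estimated. A
function $h$ is \emph{slow} if $\norm{h}_{C^k}\preceq1$ for every $k$. Sums,
products and derivatives of slow functions are slow. If $h$ is slow and
$h\gtrsim\Lambda^{-2}$, then $h^{1/2}$ and $1/h$ are slow by the chain rule.

\section{Mollification}

Let $\ell:=\Lambda^{-4}$, and let $\omega_\ell\geq0$ be a standard space-time
mollifier supported in the ball of radius $\ell$. The fields $u-u_0$, $R$ and
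$\NN(u)$ vanish for $t\notin I$, so they extend by zero to all times. Define
\[
v:=u_0+\omega_\ell*(u-u_0)\,,\qquad\bar R:=\omega_\ell*R\,,\qquad
F_{\rm moll}:=\NN(v)-\PP\Div\bar R\,.
\]
Then $v=\PP v$, and $v-u_0$, $\bar R$ and $F_{\rm moll}$ vanish for
$t\notin I_\ell$.

\begin{lemma}[Mollified subsolution]\label{lem:moll}
The fields $v$ and $\bar R$ are slow, and
\[
\norm{v}_{C^4}\lesssim\Lambda\,,\qquad\norm{v-u}_{C^3}\lesssim\Lambda^{-3}\,,\qquad
\norm{\bar R}_{L^1}\leq\norm{R}_{L^1}\,,\qquad
\norm{F_{\rm moll}}_{L^2}\lesssim\Lambda^{-2}\,.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:hyp} and the usual bounds for convolutions, we have
$\norm{v}_{C^{4+k}}\lesssim\ell^{-k}\Lambda$,
$\norm{\bar R}_{C^k}\lesssim\ell^{-n-k}\Lambda$,
$\norm{v-u}_{C^3}\lesssim\ell\Lambda$ and
$\norm{\bar R}_{L^1}\leq\norm{R}_{L^1}$. For the last claim, write
\[
F_{\rm moll}=\big(\NN(v)-\NN(u)\big)+\big(\NN(u)-\omega_\ell*\NN(u)\big)\,.
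\]
The bracket in \eqref{eq:N} is a polynomial of degree two in the derivatives of $u$
of order at most three. So the first term has $L^2$ norm
$\lesssim\Lambda\norm{v-u}_{C^3}\lesssim\ell\Lambda^2$, and the second has $L^2$
norm $\lesssim\ell\norm{\nabla_{x,t}\NN(u)}_{L^2}\lesssim\ell\Lambda^2$.
\end{proof}

\section{Linear Algebra}

For an antisymmetric matrix $J$ and $\eta\in\R^n$, let
$M_J(\eta):=Q(J\eta\otimes\eta)$. This is the stress of a shear flow which points in
the direction $J\eta$ and varies in the direction $\eta$. Let $\mathcal K$ be the
set of pairs $\kappa=(J,\xi)$ with
\[
J=e_l\otimes e_k-e_k\otimes e_l\,,\qquad\xi\in\{e_k,\ e_l,\ e_k+e_l,\ e_k-e_l\}\,,
\qquad1\leq k<l\leq n\,.
\]
It has $N:=2n(n-1)$ elements.

\begin{lemma}[Stress of a shear flow]\label{lem:alg}
We have $M_J(\eta)\eta=0$ for all antisymmetric $J$ and all $\eta$. Moreover, there
are linear forms $c_\kappa$ such that, for every symmetric matrix $S$ and every
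$\rho\in\R$,
\[
S+\sum_{\kappa=(J,\xi)\in\mathcal K}\big(\rho-c_\kappa(S)\big)M_J(\xi)\in\R\Id\,.
\]
\end{lemma}

\begin{proof}
The vector $\zeta=J\eta$ is orthogonal to $\eta$. Hence $(\zeta\otimes\eta)^2=0$ and
\[
M_J(\eta)=|\eta|^2\zeta\otimes\zeta-|\zeta|^2\eta\otimes\eta+|\zeta|^2|\eta|^2\Id\,,
\]
which gives the first claim. For fixed $k<l$, the four matrices $M_J(\xi)$ are
\[
\Id\pm(e_l\otimes e_l-e_k\otimes e_k)\,,\qquad
4\Id\mp4(e_k\otimes e_l+e_l\otimes e_k)\,.
\]
Modulo $\R\Id$, the $N$ matrices therefore sum to zero and span the symmetric
matrices. Choose linear forms $c_\kappa$ with
$S-\sum_\kappa c_\kappa(S)M_J(\xi)\in\R\Id$.
\end{proof}

\section{Construction of the Perturbation}

\subsection{Amplitudes and phases}

Fix $\chi\in C_c^\infty((-1,1))$ with $\sum_{i\in\Z}\chi(t-i)^2=1$. The waves are
indexed by the pairs $\gamma=(i,\kappa)$ with $i\in\Z$, $i\ell\in I_{2\ell}$ and
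$\kappa=(J,\xi)\in\mathcal K$. We call $\gamma$ \emph{active} at time $t$ if
$|t-i\ell|<\ell$. Functions attached to $\gamma$ are considered and estimated only
at these times, and every sum over $\gamma$ runs over the active indices. No index
is active outside $I_{3\ell}$, and $I_{3\ell}\subset(0,T)$ since $\Lambda$ is large.

At any time at most two values of $i$ are active, and these are consecutive. We can
therefore assign to each $\gamma$ a \emph{rank} $m_\gamma\in\{1,\dots,2N\}$,
determined by $\kappa$ and the parity of $i$, so that
\begin{equation}\label{eq:rank}
\text{distinct indices that are active at the same time have distinct ranks.}
\end{equation}

Define the amplitudes by
\[
\rho:=\Big(\Lambda^{-2}+4\sum_{\kappa\in\mathcal K}c_\kappa(\bar R)^2\Big)^{1/2},
\qquad
a_\gamma:=\alpha^{-1}\chi(t/\ell-i)\,\big(\rho-c_\kappa(\bar R)\big)^{1/2}\,.
\]
Since $\rho-c_\kappa(\bar R)\geq\rho/2\geq(2\Lambda)^{-1}$, each $a_\gamma$ is slow.
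Also $a_\gamma^2\lesssim|\bar R|+\Lambda^{-1}$, so
\begin{equation}\label{eq:a}
\norm{a_\gamma}_{L^2}^2\lesssim\norm{R}_{L^1}+\Lambda^{-1}\lesssim\Lambda\,.
\end{equation}
The squares of the time cutoffs in use sum to $1$ on $I_\ell$, and $\bar R=0$ for
$t\notin I_\ell$. Hence Lemma~\ref{lem:alg} gives, at every point,
\begin{equation}\label{eq:cancel}
\bar R+\alpha^2\sum_\gamma a_\gamma^2M_J(\xi)\in\R\Id\,.
\end{equation}

Let $D_t:=\partial_t+v\cdot\nabla$, and let $\Phi_i$ solve $D_t\Phi_i=0$ with
$\Phi_i(x,i\ell)=x$. The map $\Phi_i(\cdot,t)$ is the inverse of a flow map of the
periodic, divergence-free field $v$. It thus commutes with integer translations of
$\R^n$ and induces a volume-preserving diffeomorphism of $\T^n$. The phase of the
wave $\gamma$ is
\[
\theta_\gamma:=\xi\cdot\Phi_i\,,\qquad\text{so that}\quad D_t\theta_\gamma=0\,.
\]
We drop the subscript $\gamma$ when only one wave is involved.

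\begin{lemma}[Phase estimates]\label{lem:phase}
The functions $\nabla\theta$ and $\partial_t\theta$ are slow, and
$|\nabla\theta-\xi|\lesssim\Lambda^{-3}$. In particular,
$\frac12\leq|\nabla\theta|\leq2$ for large $\Lambda$.
\end{lemma}

\begin{proof}
We have $D_t\nabla\theta=-(\nabla v)^T\nabla\theta$ and
$\ell\norm{\nabla v}_{L^\infty}\lesssim\Lambda^{-3}$. Gr\"onwall's inequality along
trajectories gives the bound on $\nabla\theta-\xi$. For $k\geq2$, the tensor
$\nabla^k\theta$ vanishes at $t=i\ell$ and satisfies
\[
|D_t\nabla^k\theta|\lesssim|\nabla v|\,|\nabla^k\theta|
+\sum_{j=1}^{k-1}|\nabla^{k+1-j}v|\,|\nabla^j\theta|\,.
\]
As $v$ is slow, Gr\"onwall's inequality and induction on $k$ give
$|\nabla^k\theta|\preceq1$. Derivatives involving time are then bounded by
differentiating $\partial_t\theta=-v\cdot\nabla\theta$ repeatedly.
\end{proof}

\subsection{Definition of the perturbation}

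Let $\mu\geq2$ be an integer, to be chosen in Section~\ref{sec:par}, and let
\[
\lambda:=\mu^{4N+1}\,.
\]
Nothing constructed so far depends on $\mu$, and all constants and exponents hidden
in $\lesssim$ and $\preceq$ will be independent of it. We call a quantity
\emph{negligible} if it is $\preceq\mu^{-1}$.

Fix $\phi\in C_c^\infty((0,1))$ with $\int(\phi'')^2=1$. For $1\leq m\leq2N$, define
the profile
\[
\phi_m(s):=\mu^m\sum_{j\in\Z}\phi(s-j\mu^{2m})\,.
\]
It has period $\mu^{2m}$, and $(\phi_m'')^2$ has mean $1$. For a wave $\gamma$ of
rank $m$ and for $k\geq0$, set
\[
\psi_k=\psi_{\gamma,k}:=\phi_m^{(k)}(\lambda\theta_\gamma)\,.
\]
This is a function on $\T^n$, because $\xi\in\Z^n$ and $\mu^{2m}$ divides $\lambda$.
Since $\Phi_i$ preserves volume,
$\int_{\T^n}|\psi_k|\,dx=\int_{\T^n}|\phi_m^{(k)}(\lambda\xi\cdot x)|\,dx$, which is
the mean of $|\phi_m^{(k)}|$ over a period. Therefore
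\begin{equation}\label{eq:psi}
\norm{\psi_k}_{L^\infty}\lesssim\mu^m\,,\qquad\norm{\psi_k}_{L^1}\lesssim\mu^{-m}\,.
\end{equation}
The perturbation and the new velocity are
\begin{equation}\label{eq:w}
w_\gamma:=\lambda^{-2}J\nabla(a_\gamma\psi_{\gamma,0})\,,\qquad
w:=\sum_\gamma w_\gamma\,,\qquad u':=v+w\,.
\end{equation}
Each $w_\gamma$ extends smoothly by zero to the times at which $\gamma$ is not
active. It has zero mean, and it is divergence-free because $J$ is constant and
antisymmetric. Thus $u'=\PP u'$.

\subsection{Estimates on the perturbation}

For $j\in\Z$, the symbol $\OO_j=\OO_j^\gamma$ stands for any sum of a bounded number
of terms
\[
\lambda^{-j'}h\,\psi_{\gamma,k}\,,\qquad j'\geq j\,,
\]
where $h$ is a slow function or tensor that does not depend on $\mu$. The symbol
$\OO_j^\gamma\OO_{j'}^{\gamma'}$ stands for a sum of a bounded number of products of
such expressions.

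We have $\nabla_{x,t}\psi_k=\lambda\psi_{k+1}\nabla_{x,t}\theta$. Both $D_t$ and
$(J\nabla\theta)\cdot\nabla$ have slow coefficients and annihilate $\theta$, and
hence annihilate $\psi_k$. This gives the rules
\begin{equation}\label{eq:rules}
\nabla_{x,t}\OO_j=\OO_{j-1}\,,\qquad D_t\OO_j=\OO_j\,,\qquad
(J\nabla\theta)\cdot\nabla\OO_j=\OO_j\,.
\end{equation}
Differentiating \eqref{eq:w}, we find
\begin{equation}\label{eq:expand}
w_\gamma=\lambda^{-1}a\psi_1J\nabla\theta+\OO_2=\OO_1\,,\qquad
\nabla w_\gamma=a\psi_2\,J\nabla\theta\otimes\nabla\theta+\OO_1=\OO_0\,.
\end{equation}
Every remaining estimate comes from the next two lemmas.

\begin{lemma}[Concentration]\label{lem:conc}
Let $\gamma$ and $\gamma'$ be active at the same time. The following are negligible:
\begin{enumerate}
\item[(i)] $\|\OO_1^\gamma\|_{L^\infty}$ and $\|\OO_0^\gamma\|_{L^1}$;
\item[(ii)] $\|\OO_j^\gamma\OO_{j'}^{\gamma'}\|_{L^\infty}$, if $j+j'\geq1$;
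\item[(iii)] $\|\OO_j^\gamma\OO_{j'}^{\gamma'}\|_{L^1}$, if $j+j'\geq0$ and
$\gamma\neq\gamma'$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:psi},
$\|\OO_j^\gamma\|_{L^\infty}\preceq\lambda^{-j}\mu^{m_\gamma}$ and
$\|\OO_j^\gamma\|_{L^1}\preceq\lambda^{-j}\mu^{-m_\gamma}$. Since
$1\leq m_\gamma\leq2N$ and $\lambda^{-1}\mu^{4N}=\mu^{-1}$, this proves (i) and
(ii). In (iii) we may assume $m_\gamma<m_{\gamma'}$, by \eqref{eq:rank}. Then
\[
\|\OO_j^\gamma\|_{L^\infty}\|\OO_{j'}^{\gamma'}\|_{L^1}
\preceq\lambda^{-j-j'}\mu^{m_\gamma-m_{\gamma'}}\leq\mu^{-1}\,.\qedhere
\]
\end{proof}

\begin{lemma}[Averaging]\label{lem:avg}
If $h$ is slow, then $\|(\psi_2^2-1)h\|_{H^{-1}}$ is negligible. In particular, so
is $\big|\int_{\T^n}(\psi_2^2-1)h\,dx\big|$.
\end{lemma}

\begin{proof}
We may take $h$ to be scalar. The function $G(s):=\int_0^s\big((\phi_m'')^2-1\big)$
has period $\mu^{2m}$ and satisfies $|G|\leq\mu^{2m}\leq\lambda/\mu$. The field
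$Y:=h\nabla\theta/|\nabla\theta|^2$ is slow by Lemma~\ref{lem:phase}, and
\[
(\psi_2^2-1)h=\Div\big(\lambda^{-1}G(\lambda\theta)Y\big)
-\lambda^{-1}G(\lambda\theta)\Div Y\,.
\]
The $H^{-1}$ norm of the right side is
$\lesssim\mu^{-1}\norm{Y}_{C^1}\preceq\mu^{-1}$.
\end{proof}

We can now bound the perturbation. By \eqref{eq:expand} and Lemma~\ref{lem:phase},
\[
\int_{\T^n}|\nabla w_\gamma|^2\,dx\lesssim\int_{\T^n}a^2\,dx
+\Big|\int_{\T^n}(\psi_2^2-1)a^2\,dx\Big|+\|\OO_1\OO_1\|_{L^\infty}\,.
\]
The last two terms are negligible by Lemmas~\ref{lem:avg} and~\ref{lem:conc}(ii). At
most $2N$ waves are active, so \eqref{eq:a} and Poincar\'e's inequality give the
first of the bounds
\begin{equation}\label{eq:size}
\norm{w}_{H^1}^2\lesssim\norm{R}_{L^1}+\Lambda^{-1}+\text{negligible}\,,\qquad
\norm{w}_{C^4}\preceq\lambda^3\mu^{2N}\leq\lambda^4\,.
\end{equation}
The second follows from $w_\gamma=\OO_1$, \eqref{eq:rules} and \eqref{eq:psi}.

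\subsection{The new equation}

Substituting $u'=v+w$ into \eqref{eq:N} and using \eqref{eq:lap}, we obtain
\begin{equation}\label{eq:new}
\NN(u')=F_{\rm moll}+\PP f-\alpha^2\PP\Div(\nabla f+\nabla f^T)
+\PP\Div\Big(\bar R+\alpha^2\big(Q(\nabla u')-Q(\nabla v)\big)\Big)\,,
\end{equation}
where
\[
f:=D_tw+w\cdot\nabla v+w\cdot\nabla w\,.
\]

\section{Stress Estimates}

\subsection{Oscillation error}

We begin with the last term of \eqref{eq:new}. The tensor
$B_\gamma:=a_\gamma^2M_J(\nabla\theta_\gamma)$ is slow and symmetric. Since $Q$ is
quadratic, \eqref{eq:expand} gives
$Q(\nabla w_\gamma)=\psi_{\gamma,2}^2B_\gamma+\OO_0^\gamma\OO_1^\gamma$. Using also
that $\nabla v$ is slow, we get
\[
S_{\rm quad}:=Q(\nabla u')-Q(\nabla v)-\sum_\gamma\psi_{\gamma,2}^2B_\gamma
=\sum_\gamma\big(\OO_0^\gamma+\OO_0^\gamma\OO_1^\gamma\big)
+\sum_{\gamma\neq\gamma'}\OO_0^\gamma\OO_0^{\gamma'}\,.
\]
The tensor $S_{\rm quad}$ is symmetric, and $\norm{S_{\rm quad}}_{L^1}$ is
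negligible by Lemma~\ref{lem:conc}.

By Lemma~\ref{lem:alg}, $B_\gamma\nabla\theta_\gamma=0$. Hence
$\Div(\psi_{\gamma,2}^2B_\gamma)=\psi_{\gamma,2}^2\Div B_\gamma$, and
\[
\Div\sum_\gamma\psi_{\gamma,2}^2B_\gamma=\Div\sum_\gamma B_\gamma+F_{\rm osc}\,,
\qquad F_{\rm osc}:=\sum_\gamma(\psi_{\gamma,2}^2-1)\Div B_\gamma\,.
\]
By Lemma~\ref{lem:avg}, $\norm{F_{\rm osc}}_{H^{-1}}$ is negligible.

The remaining part cancels $\bar R$ up to the deformation of the phases. Indeed,
$\PP$ annihilates gradients, so \eqref{eq:cancel} gives
\[
\PP\Div\Big(\bar R+\alpha^2\sum_\gamma B_\gamma\Big)=\alpha^2\PP\Div S_{\rm def}\,,
\qquad
S_{\rm def}:=\sum_\gamma a_\gamma^2\big(M_J(\nabla\theta_\gamma)-M_J(\xi)\big)\,.
\]
Since $M_J$ is a polynomial, Lemma~\ref{lem:phase} and \eqref{eq:a} yield
$\norm{S_{\rm def}}_{L^1}\lesssim\Lambda^{-3}\cdot\Lambda=\Lambda^{-2}$. Altogether,
the last term of \eqref{eq:new} equals
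\begin{equation}\label{eq:osc}
\alpha^2\PP\big(\Div(S_{\rm quad}+S_{\rm def})+F_{\rm osc}\big)\,.
\end{equation}

\subsection{Transport and Nash errors}

These errors are contained in $f$. By \eqref{eq:rules} and \eqref{eq:expand}, both
$D_tw_\gamma$ and $w_\gamma\cdot\nabla v$ are of the form $\OO_1^\gamma$. The last
rule in \eqref{eq:rules} gains one order in the self-interaction of a wave:
\[
w_\gamma\cdot\nabla w_\gamma
=\lambda^{-1}a\psi_1\,(J\nabla\theta)\cdot\nabla w_\gamma+\OO_2\cdot\nabla w_\gamma
=\OO_1\OO_1+\OO_2\OO_0\,.
\]
Consequently,
\begin{align*}
f&=\sum_\gamma\big(\OO_1^\gamma+\OO_1^\gamma\OO_1^\gamma+\OO_2^\gamma\OO_0^\gamma\big)
+\sum_{\gamma\neq\gamma'}\OO_1^\gamma\OO_0^{\gamma'}\,,\\
\nabla f&=\sum_\gamma\big(\OO_0^\gamma+\OO_1^\gamma\OO_0^\gamma
+\OO_2^\gamma\OO_{-1}^\gamma\big)
+\sum_{\gamma\neq\gamma'}\big(\OO_0^\gamma\OO_0^{\gamma'}
+\OO_1^\gamma\OO_{-1}^{\gamma'}\big)\,.
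\end{align*}
By Lemma~\ref{lem:conc}, $\norm{f}_{L^\infty}$ and $\norm{\nabla f}_{L^1}$ are
negligible.

\subsection{Choice of parameters}\label{sec:par}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
Define the smooth symmetric tensor
\[
R':=\alpha^2\big(S_{\rm quad}+S_{\rm def}-\nabla f-\nabla f^T\big)
+\mathcal R\big(F_{\rm moll}+f+\alpha^2F_{\rm osc}\big)\,.
\]
By \eqref{eq:new}, \eqref{eq:osc} and \eqref{eq:antidiv}, we have
$\NN(u')=\PP\Div R'$. For $t\notin I_{3\ell}$ no wave is active, $v=u_0$ and
$F_{\rm moll}=0$, so $(u',R')=(u_0,0)$. As $3\ell\leq1/\Lambda$, the pair $(u',R')$
is a subsolution localized in $I_{1/\Lambda}$.

We now collect \eqref{eq:antidiv}, Lemma~\ref{lem:moll}, \eqref{eq:size} and the
estimates of this section. They involve finitely many uses of $\preceq$. So there is
an integer $C_*\geq1$, depending only on $n$, such that for every integer
$\mu\geq2$,
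\begin{align*}
\norm{R'}_{L^1}&\lesssim\Lambda^{-2}+\Lambda^{C_*}\mu^{-1}\,,\\
\norm{u'-u}_{H^1}^2&\lesssim\norm{R}_{L^1}+\Lambda^{-1}+\Lambda^{C_*}\mu^{-1}\,,\\
\norm{u'}_{C^4}&\lesssim\Lambda^{C_*}\mu^{4(4N+1)}\,.
\end{align*}
Take $\mu:=\Lambda^{C_*+2}$ and $b:=C_*+4(4N+1)(C_*+2)+1$. The second line is then
the last estimate in \eqref{eq:concl}. The other two lines become
$\norm{R'}_{L^1}\lesssim\Lambda^{-2}$ and $\norm{u'}_{C^4}\lesssim\Lambda^{b-1}$.
They give the rest of \eqref{eq:concl} once $\Lambda$ exceeds the implicit
constants.
\end{proof}

\end{document}
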